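\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,array,longtable,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{classlist}[theorem]{Classification list}
\numberwithin{equation}{section}

\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Case}[1]{\par\smallskip\noindent\emph{Case:} #1.}

\title[Locally factorial Fano fourfolds: a short classification]
{A short classification of locally factorial\\ Fano fourfolds of Picard number two}
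\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without a computer, of the classification of the locally
factorial Fano fourfolds with Picard number two, a torus action of complexity one
and a hypersurface Cox ring. The proof corrects the lists of B\"auerle and Mauz,
which omit infinitely many varieties.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is Fano varieties of Picard number two with a large torus action.
The model for such classifications is Kleinschmidt's theorem~\cite{Kl} on smooth
toric varieties. In terms of Cox rings it says that the generator degrees on one
side of the ample cone all equal $(1,0)$, while those on the other side have the
form $(a,1)$; see~\cite[Prop.~1.11]{BeHa}. Fahrner, Hausen and
Nicolussi~\cite{FHN} used the same plane picture for smooth varieties of
complexity one, and Hausen, Laface and Mauz~\cite{HLM} used it for smooth Fano
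fourfolds with a general hypersurface Cox ring.

B\"auerle and Mauz~\cite{BM} passed to the locally factorial fourfolds of
complexity one with a hypersurface Cox ring. Their main theorem states that
their lists of $447$ sporadic cases and $106$ series are complete and free of
repetitions. Their proof combines a smoothing argument, the classification
of~\cite{HLM} and a case study of the distributions of the seven generator
degrees over rays. They present a sample case and defer the rest to~\cite{Ba}.

That statement cannot be proved as it stands, because the lists are not complete.
Remark~\ref{rem:missing} exhibits a missing variety and a missing infinite
series, both of which can be checked directly. We prove the following corrected
version, under the same hypotheses. All comparisons refer to the arXiv version
of~\cite{BM}; we have not examined the tables of the journal version or
of~\cite{Ba}.

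\begin{mainthm}\label{thm:main}
Consider the locally factorial Fano fourfolds of Picard number two on which a
three-dimensional torus acts effectively and whose Cox ring has exactly one
relation. Up to isomorphism, these are the $354$ sporadic varieties of
Lists~\ref{list:two} to~\ref{list:rest}, the members of the $17$ one-parameter
series of List~\ref{list:series} and the members of the $24$ four-parameter
families of List~\ref{list:fam}. Every variety occurs exactly once.
\end{mainthm}

The border between sporadic cases and families is a matter of convention, and
our families absorb $105$ of the $447$ sporadic cases of~\cite{BM}.
Section~\ref{sec:lists} locates all $447$.

The proof rests on one observation. By local factoriality, two generator degrees
on opposite sides of the anticanonical class form a lattice basis, unless the
relation has a monomial in just these two variables. The three monomials of the
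relation have no variable in common. So, once the powers of single variables are
set aside, the exceptional pairs are disjoint, and there are too few of them to
obstruct Kleinschmidt's argument. This leaves three normal forms for the grading,
wherever the relation degree lies. In each of them the Fano condition consists of
two inequalities, which can be solved by hand. We use only the general theory of
Cox rings: no smoothing, no earlier classification and no result of~\cite{BM}.
Testing local factoriality on pairs and triples of variables is an idea
from~\cite{FHN,HLM}, and for a relation degree that is not semiample the
constancy of one side appears in~\cite[Lemma~4.7]{BM}.

Section~\ref{sec:back} states what we need about Cox rings.
Section~\ref{sec:struct} derives the normal forms and an isomorphism criterion.
Section~\ref{sec:proof} solves the inequalities, and Section~\ref{sec:lists}
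contains the lists.

\section{Background on Cox rings}\label{sec:back}

We work over $\CC$. As usual, speaking of the Cox ring presupposes a finitely
generated divisor class group, and relations refer to a minimal system of
homogeneous generators.

A \emph{trinomial} is a sum $g=M_1+M_2+M_3\in\CC[T_1,\dots,T_7]$ of pairwise
coprime monomials, each of total degree at least two. The \emph{content} of a
monomial is the greatest common divisor of its exponents, and $g$ is
\emph{admissible} if its three contents are pairwise coprime. We put
$R_g=\CC[T_1,\dots,T_7]/\langle g\rangle$. The differences of the exponent
vectors of the $M_i$ generate a lattice $L_g\subseteq\ZZ^7$ of rank two.

\begin{proposition}\label{prop:cox}
See \cite{HaSu}, \cite[Thms.~1.1, 1.4, 1.5, Prop.~2.2]{HaHe} and
\cite[Rem.~4.4.1.5, Thm.~4.4.1.6]{ADHL}.
\begin{enumerate}
\item Let $X$ be as in Theorem~\ref{thm:main} and $K=\Cl(X)$. Then the Cox ring
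of $X$ is $R_g$ for a trinomial $g$, the $T_i$ are pairwise non-associated
$K$-primes, and $L_g$ is a direct summand of the kernel of the degree map
$Q\colon\ZZ^7\to K$, $e_i\mapsto\deg T_i$.
\item If $g$ is admissible, then $\ZZ^7/L_g$ is free, $R_g$ is factorial and the
$T_i$ are pairwise non-associated primes.
\end{enumerate}
\end{proposition}

The cited theorems allow several trinomials. These may be taken without linear
terms, so our hypothesis leaves one trinomial in seven variables. The assertion
on $L_g$ expresses that the rows of the defining matrix in~\cite{HaHe} are a
basis of $\ker Q$ and that the first two of them generate $L_g$.

Let $g$ be homogeneous for a degree map $Q\colon\ZZ^7\to K$, with $K$ of rank
two, and set
\[
\mu=\deg g,\qquad \kappa=\deg T_1+\dots+\deg T_7-\mu .
\]
A set $I$ of variables \emph{supports} a monomial if it contains all its
variables. We call $I$ a \emph{face} if it is the set of non-zero coordinates of
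a point of $V(g)$. This holds if and only if the number of monomials of $g$
supported by $I$ is not one. A face is \emph{relevant} if $\kappa$ lies in the
relative interior of the cone over its degrees. Consider the following
conditions.
\begin{enumerate}
\item[(C1)] The seven degrees lie in an open half plane of $K_\QQ$, and $\kappa$
is an interior point of the cone over any six of them.
\item[(C2)] The degrees of every relevant face generate the group $K$.
\end{enumerate}
They imply that any six degrees generate $K$. Write $X(Q,g)$ for the quotient of
the set of $\kappa$-semistable points of $V(g)$ by $\Spec\CC[K]$.

\begin{proposition}\label{prop:dict}
See \cite[Sec.~3.2, Cor.~3.3.1.8, Props.~3.3.2.9, 3.3.3.2]{ADHL}.
In Proposition~\ref{prop:cox}\,(1), the conditions {\rm(C1)} and {\rm(C2)} hold
and $X\cong X(Q,g)$. Conversely, let $g$ be admissible, let $K=\ZZ^2$ and assume
{\rm(C1)} and {\rm(C2)}. Then $X(Q,g)$ is a locally factorial Fano fourfold with
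class group $K$, Cox ring $R_g$ and anticanonical class $\kappa$. The
three-dimensional torus with character group $\ker Q/L_g$ acts effectively on it.
\end{proposition}

As in~\cite{BM}, such a pair $(Q,g)$ is called \emph{specifying data}.

\section{Picard group and normal forms}\label{sec:struct}

The aim of this section is Proposition~\ref{prop:forms}, which describes all
possible gradings. Proposition~\ref{prop:free} prepares it, and
Proposition~\ref{prop:iso} decides when two varieties are isomorphic.

\begin{setting}
A variable $z$ is \emph{pure} if a power $z^l$ is a monomial of $g$. Then we call
$z^l$ and the exponent $l\ge2$ pure as well. All other variables are
\emph{ordinary}. Let $p$ be the number of pure variables and put
$\delta=1-\sum 1/l$, summed over the pure exponents. Since $\deg z=\mu/l$, we have
\begin{equation}\label{eq:kappa}
\kappa=\sum_{T_i\text{ ordinary}}\deg T_i-\delta\mu .
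\end{equation}
The \emph{sides} are the two open half planes bounded by the line through
$\kappa$. We say that a variable lies on a side if its degree does. Under (C1),
each side carries at least two variables, and a face meeting both sides is
relevant.
\end{setting}

\begin{proposition}\label{prop:free}
In Proposition~\ref{prop:cox}\,(1) we have $p\le2$ and $K\cong\ZZ^2$, and $g$ is
admissible.
\end{proposition}

\begin{proof}
A single ordinary variable is a face, and so is a pair of pure variables. The
degrees of such a face span a ray, which by (C2) does not contain $\kappa$. Thus
every ordinary variable lies on one of the sides, and for $p\ge2$ so does $\mu$.
Choose a side that does not contain $\mu$. It carries two variables $x,x'$, and
they are ordinary.

Suppose there are three pure variables $z_1,z_2,z_3$. Then $\{x,z_1,z_2\}$ is a
relevant face, so $\deg z_3$ is an integral combination of its degrees. The
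coefficient of $\deg x$ is zero, since the other degrees are proportional
to~$\mu$. Hence $\ker Q$ contains a vector which is supported on the pure
variables and has $z_3$-coordinate one. The vectors of $\ker Q$ supported on the
pure variables form a lattice of rank two. It contains the direct summand $L_g$
and therefore equals it. But on $L_g$ the $z_3$-coordinate is divisible by the
exponent of $z_3$, a contradiction.

So $g$ has a non-pure monomial. Each such monomial contains a variable $y$ on the
side opposite to $x$. As $y$ occurs in only one monomial, one of $\{x,y\}$ and
$\{x',y\}$ supports none and is a relevant face. Thus $K$ has two generators and
$K\cong\ZZ^2$. Now $L_g$ is a direct summand of $\ZZ^7$. The difference of any
two exponent vectors of $g$ is therefore primitive, so $g$ is admissible.
\end{proof}

From now on $K=\ZZ^2$, the trinomial $g$ is admissible and $p\le2$. In particular
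$\delta>0$. For $p=1$ the pure monomial is written $z^l$. For $p=2$, with pure
monomials $z_1^{l_1}$ and $z_2^{l_2}$, the vector $\nu=\mu/(l_1l_2)$ generates
the same group as $\deg z_1$ and $\deg z_2$. Let $W$ be the family of the degrees
of the ordinary variables, with $\nu$ added if $p=2$.

\begin{proposition}\label{prop:forms}
Conditions {\rm(C1)} and {\rm(C2)} hold if and only if, in suitable coordinates,
the ordinary variables and $\mu=(\alpha,d)$ are of one of the following types.
\begin{enumerate}
\item[(I)] There are $x_1,\dots,x_m$ of degree $(1,0)$, where $m\ge2$, and
$y_1,\dots,y_n$ of degrees $(a_j,1)$. We have $d>0$, and $d=l_1l_2$ if $p=2$. The
class $\kappa$ lies strictly between $(1,0)$ and the other members of $W$.
\item[(II)] There are $x_1,\dots,x_m$ of degrees $(1,-c_i)$, where
$0=c_1\le\dots\le c_m\ne0$, and $y_1,\dots,y_n$ of degree $(0,1)$. We have
$\alpha=0$, and $d=l_1l_2$ if $p=2$. The class $\kappa$ lies strictly between
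$(1,0)$ and $(0,1)$.
\item[(III)] There are $x_1,\dots,x_m$ of degree $(1,0)$ and $y_1,\dots,y_n$ of
degree $(0,1)$, and two further variables $u,v$ of degrees $(1,c)$, $(-q,1)$,
where $m,n,c,q\ge1$. One monomial of $g$ is $u^av^b$. We have $p\le1$, and
$l=1+cq$ if $p=1$. The class $\kappa$ lies strictly between $(1,c)$ and $(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (C1) and (C2). As in the previous proof, every member of $W$ lies on one
of the sides. Each side has at least two members: one side carries $x,x'$, and
the other carries a variable from each of the $3-p$ non-pure monomials, as well
as $\nu$ if $p=2$.

Call two members on opposite sides a \emph{bad pair} if they are not a basis
of~$\ZZ^2$. The vector $\nu$ is in no bad pair, because $z_1,z_2$ and any variable
opposite to them form a relevant face. By (C2), the variables $x,y$ of a bad pair
support a monomial $x^ay^b$ of $g$ with $a,b\ge1$. So the bad pairs are disjoint.
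If moreover $z^l$ is a monomial of $g$, then $\{x,y,z\}$ is a relevant face.
Hence $\deg z=(a\deg x+b\deg y)/l$ generates $\ZZ^2/\langle\deg x,\deg y\rangle$.
Its class has order $l$, since $\gcd(a,b,l)=1$. Therefore
\begin{equation}\label{eq:det}
|\det(\deg x,\deg y)|=l .
\end{equation}
This cannot hold for two different pure exponents. So for $p=0,1,2$ there are at
most $3,2,0$ bad pairs, while $W$ has $7,6,6$ members.

Split $W$ by sides into $A$ and $B$, with $|A|\le|B|$. By the count just made,
some $\eta\in B$ is in no bad pair. Choose coordinates such that $\eta=(0,1)$ and
the members of $A$ have the form $(1,c)$. A pair $(1,c)\in A$, $(r,h)\in B$ has
determinant $h-rc\ge1$, and it is bad if and only if $h-rc>1$. This has two
consequences.
\begin{enumerate}
\item[(a)] If $A$ is not constant, then a member of $B$ which is in no bad pair
equals $\eta$.
\item[(b)] If $(r,h)\in B$ is in a bad pair, then $h-rc=1$ holds for all members
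of $A$ except its partner. Thus $r\ne0$, and these members coincide and differ
from the partner.
\end{enumerate}

\Case{no bad pair}
By (a), one side is constant. Change coordinates so that its members are $(1,0)$
and the others have second coordinate one. If $d>0$, we have type~I. Otherwise
$d=0$. After swapping the coordinates and shearing, we have type~I if the other
side is constant too, and type~II if it is not.

\Case{one bad pair}
By (a), (b) and a shear, the members outside the pair are $(1,0)$ and $(0,1)$.
Then the pair is $(1,c)$, $(-q,1)$ with $1+cq>1$. Swapping the coordinates if
necessary, we get $c,q\ge1$. With \eqref{eq:det}, this is type~III.

\Case{at least two bad pairs}
By (b), $A$ has only two members, say $(1,0)$ and $(1,c)$ with $c\ge1$. Their
partners are $w=(r,1+cr)$ and $(-q,1)$ with $r,q\ge1$, and the rest of $B$
equals~$\eta$. The linear form $\varphi=\det(\,\cdot\,,w)$ is positive on $\kappa$
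and $\mu$ and negative on $\eta$. Its values on the four paired vectors add up to
$(1-q)(1+cr)+1-r\le0$. Now \eqref{eq:kappa} gives $\varphi(\kappa)<0$, a
contradiction.

\smallskip
Conversely, consider data of one of the three types. Each side has at least two
members of $W$; in types I and II this is because every non-pure monomial
contains some $y_j$. So (C1) holds. Let $I$ be a relevant face, and let $W_I$
consist of its ordinary degrees, together with $\nu$ if $I$ contains two pure
variables. The degrees of $I$ generate a group containing $W_I$. They also span
the same cone as $W_I$, because a face with exactly one pure variable supports a
non-pure monomial. Hence $W_I$ meets both sides. Thus it contains a basis, unless
we are in type~III and $W_I$ consists of $\deg u$ and $\deg v$. In that case
$I=\{u,v,z\}$, as $\{u,v\}$ is not a face. The class of $\deg z$ has order
$l=1+cq$ in $\ZZ^2/\langle\deg u,\deg v\rangle$, so it generates this group.
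This proves (C2).
\end{proof}

The next statement is an instance of the standard argument by conjugacy of
maximal tori; compare~\cite[Rem.~4.3]{BM}.

\begin{proposition}\label{prop:iso}
Two specifying data give isomorphic varieties if and only if they agree up to a
permutation of the variables and an automorphism of $\ZZ^2$.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. An isomorphism $X(Q,g)\cong X(Q',g')$
identifies the class groups and the graded rings $R_g$ and $R_{g'}$. The degree
preserving automorphisms of this ring form a linear algebraic group. It contains
the five-dimensional tori with character groups $\ZZ^7/L_g$ and $\ZZ^7/L_{g'}$.
Both are maximal: otherwise $V(g)$ would be a factorial affine toric variety,
hence smooth, whereas it is singular at the origin. After a conjugation the two
tori are therefore equal.

Both systems of variables give eigenbases of the cotangent space at the origin,
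so they have the same weights. A monomial with the weight of $T_i$ has the form
$T_iM_1^{c_1}M_2^{c_2}M_3^{c_3}$ with $c_1+c_2+c_3=0$. No $c_j$ is negative,
since $M_j$ does not divide $T_i$. Thus the weight space of $T_i$ is a line. So
the two systems of variables agree up to order and scalars, and $g$ and $g'$
have the same monomials.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to solve the conditions of Proposition~\ref{prop:forms}. We begin
with type~I.

\begin{setting}\label{set:I}
In type I we have $m+n+p=7$. Put
\[
s_j=\alpha-da_j,\qquad \iota=n-\delta d,
\]
and number the $y_j$ so that $s_1\le\dots\le s_n$. The $s_j$ are congruent
modulo~$d$. Each pure exponent divides $\alpha$ and $d$, hence all $s_j$. The
numbers $d$ and $s=(s_1,\dots,s_n)$ determine the grading up to a shear.

We write $[e]$ for a monomial of total degree $e$ in $x_1,\dots,x_m$. The
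non-pure monomials of $g$ have the form
\begin{equation}\label{eq:e}
[e]\,y_1^{k_1}\cdots y_n^{k_n},\qquad \sum k_j=d,\qquad
e=\frac1d\sum k_js_j=\alpha-\sum k_ja_j\ge0 .
\end{equation}
In particular, $e\equiv\alpha$ modulo any common divisor of the $k_j$. There are
$3-p$ such monomials, so $n\ge3-p$ and $m\le4$. One of them avoids the last $2-p$
of the $y_j$, so it involves only $y_1,\dots,y_{5-m}$. If $s_{5-m}\le0$, then it
contains no $x_i$, and hence at least two $y_j$, all with $s_j=0$. Thus
\begin{equation}\tag{P}
s_{5-m}>0\qquad\text{or}\qquad m\le 3\ \text{ and }\ s_{4-m}=s_{5-m}=0 .
\end{equation}

Put $s_0=s_1$ if $p\le1$, and $s_0=\min(s_1,0)$ if $p=2$. Among the members of
$W$ with second coordinate one, $\eta=((\alpha-s_0)/d,1)$ is the closest
to $(1,0)$. By \eqref{eq:kappa},
\[
\kappa=\iota\,\eta+\Bigl(m-\frac{s_1+\dots+s_n-\iota s_0}{d}\Bigr)(1,0),
\]
and both coefficients are integers. So the condition on $\kappa$ in type I is
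\begin{equation}\tag{F}
\iota\ge1,\qquad s_1+\dots+s_n-\iota s_0\le(m-1)d .
\end{equation}
The first inequality says $\delta d\le6-m-p$. It leaves the following
possibilities.
\[
\begin{array}{c|c|ccc|c}
 & p=0 & \multicolumn{3}{c|}{p=1,\ (l,d)=} & p=2,\ (l_1,l_2)=\\
 & & (2,2) & (3,3),\,(2,4) & (4,4),\,(2,6) & (2,3)\\ \hline
\iota & 7-m-d & 5-m & 4-m & 3-m & 4-m
\end{array}
\]

The $x_i$ form a constant side whose ray does not contain $\mu$. Both sides have
this property precisely when $p\le1$ and $s_1=\dots=s_n>0$. Exchanging their
roles then turns $(m,s_1,n,d)$ into $(n,d,m,s_1)$. In this one situation we
require $(m,s_1)\ge(n,d)$ in the lexicographic order. Data obeying this
convention are called \emph{reduced}.
\end{setting}

Once $s$ is known, \eqref{eq:e} gives the possible monomials. Filling a bracket
$[e]$ means choosing a partition of $e$, with at most $m$ parts in all brackets
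together, such that $g$ is admissible. The numbers in the lists count these
partitions.

\begin{proposition}\label{prop:two}
The specifying data of type {\rm I} with $p=2$ are those of List~\ref{list:two}
and the $14$ series with $d=6$ in List~\ref{list:series}.
\end{proposition}

\begin{proof}
We have $g=z_1^2+z_2^3+M$, $d=6$ and $m\le3$, and the $s_j$ are multiples of six.
The content of $M$ divides six, so $g$ is admissible if and only if it is one.
For $m=3$, condition (F) reads $\max(s_1,0)+s_2\le12$. For $m=2$, it forces
$s_1\le0$ and reads $(s_2-s_1)+s_3\le6$. With (P), the solutions are
\[
(0,0),\quad(6,6),\quad(0,0,0),\quad(-6,0,0),\qquad
(-6a,6),\quad(-6a,12),\quad(-6a,-6a,6)\quad(a\ge0).
\]
In the last three cases put $b=(s_n-s_1)/6$ and let $6-j$ be the exponent of
$y_n$ in $M$. Then $e=s_n-jb$. The choices with $j=0$ and $a\ge1$ form the series.
For all others $b\le s_n$, and we obtain List~\ref{list:two}.
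\end{proof}

\begin{proposition}\label{prop:large}
The reduced specifying data of type {\rm I} with $p\le1$ and $m\ge3$ are those
with $m\ge3$ in List~\ref{list:one} and the three series with $d=3$ in
List~\ref{list:series}.
\end{proposition}

\begin{proof}
We distinguish three cases.

\Case{$m=4$}
Here $n=3-p$, so the non-pure monomials are $[s_j]y_j^d$, with $s_j>0$ by (P).
For $d=1$, condition (F) reads $s_2+s_3-s_1\le3$. For $d=2$ it reads
$s_2+\dots+s_n\le6$. If $d=2$ and the $s_j$ are even, then each non-square
monomial contains two $x_i$. There are at least two of these, so the third
monomial is pure. Hence, for $d=2$, the $s_j$ are odd if $p=0$ and even if $p=1$.
The list shows all solutions.

\Case{$m=3$, $p=0$}
As $n=4$, at least two monomials contain only one $y_j$, and for $d=1$ all three
do. So $s_3>0$, and $s_2>0$ if $d=1$. Condition (F) reads
$s_2+s_3+s_4-(3-d)s_1\le2d$. With (P), its non-constant solutions are
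$(1,1,1,d+1)$, then $(0,0,d,d)$ for $d\ge2$, then $(-1,1,1,1)$ for $d=2$, and
finally
\[
(1-3a,1,1,1),\quad(2-3a,2,2,2),\quad(1-3a,1,1,4)\qquad(a\ge1)
\]
for $d=3$. In the last three cases we get the series if $y_1$ does not occur
in~$g$. If it occurs, then it shares its monomial with exactly one other $y_j$,
and \eqref{eq:e} requires $s_1+2s_j\ge0$. This gives the listed trinomials.

\Case{$m=3$, $p=1$}
Here $n=3$ and $(l,d)$ is $(2,2)$, $(3,3)$ or $(2,4)$. One non-pure monomial
contains only one $y_j$. It is not an $l$-th power, so it contains at least
two~$x_i$. The other one contains at most one $x_i$, so by \eqref{eq:e} its
$y$-exponents are not all divisible by~$l$. Giving up the order of the $s_j$, we
may write
\[
g=z^l+[s_1]y_1^d+[e]y_2^{d-1}y_3,\qquad s_1>0,\qquad de=(d-1)s_2+s_3\ge0 .
\]
For $d=2$ we may assume $s_2\ge s_3$, and (F) reads $s_1+s_2+s_3-2\min s_j\le4$.
This forces $0\le\min s_j\le4$. For $d=3,4$, condition (F) says that any two of
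the $s_j$ have sum at most $2d$. The list shows all solutions except $s=(2,2,2)$
for $d=4$, which is not reduced.
\end{proof}

\begin{proposition}\label{prop:small}
The reduced specifying data of type {\rm I} with $p\le1$ and $m=2$ are those with
$m=2$ in List~\ref{list:one} and those of List~\ref{list:fam}.
\end{proposition}

\begin{proof}
Some monomial of $g$ contains no $x_i$, so $d\ge2$. If $s_1>0$, then this monomial
is pure and $s_1\ge l$. The left side of the second inequality in (F) is then at
least $\delta d\,s_1\ge(l-1)d$. This forces $l=2$ and $s=(2,2,2,2)$, which is not
reduced. So the reduced data are those with $s_1\le0$.

\Case{$\iota\ge2$}
We write (F) as a sum of non-negative terms:
\[
(s_2-s_1)+s_3+\dots+s_n+(\iota-2)|s_1|\le d,\qquad n=5-p .
\]
If $s_2=s_3=0$, then $s$ is $(0,\dots,0,d)$, $(0,\dots,0)$ or $(-d,0,\dots,0)$. In
the last two cases no $x_i$ occurs, so $g$ needs $6-2p$ variables $y_j$ with
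$s_j=0$. Of these two cases only $s=0$ with $p=1$ survives. In the first case the
non-pure monomials without $y_n$ contain at least two $y_j$ each, which gives the
listed trinomials.

Otherwise $s_3>0$ by (P). The inequality then leaves $s=(t,t,1,1,1)$ with $d=3$
and $s=(t,t,2,2)$ with $(l,d)=(2,4)$, where $t<0$. Each non-pure monomial contains
exactly one of $y_3,\dots,y_n$. If neither $y_1$ nor $y_2$ occurred, then $g$ would
need three, respectively four, variables $x_i$. So \eqref{eq:e} gives
$t+(d-1)s_3\ge0$. Thus $t=-2$, or $t=-6$ and $d=4$, and we get the listed
trinomials.

\Case{$\iota=1$}
Now (F) says that any $n-1$ of the $s_j$ have sum at most $d$. If $l=d=4$, we
treat $z$ as a fifth variable $y_j$, with $s_j=0$. As $s_1\le0$, condition (F) then
says that any four of the five $s_j$ have sum at most four. So we need either
three monomials with $d=4$ in five $y_j$, or $z^2$ and two monomials with $d=6$ in
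four $y_j$.

Call such a monomial \emph{even} if its $y$-exponents are even. By \eqref{eq:e},
an even monomial has $e\equiv\alpha\bmod2$. So for odd $\alpha$ it contains
an~$x_i$. For even $\alpha$ it is a square, or it contains both $x_i$ with odd
exponents.

Let $d=4$. Admissibility means that at most one monomial is a square. Hence two
even monomials use up both $x_i$, and three even monomials are impossible. With
two even monomials the $y$-exponents are $(31\,|\,4\,|\,4)$, $(211\,|\,4\,|\,4)$ or
$(31\,|\,22\,|\,4)$. The $x_i$ then lie in the even monomials and have odd
exponents, which gives the families 1 to~7. Otherwise the $y$-exponents are
$(31\,|\,31\,|\,4)$, and any distribution of the $x_i$ is admissible. This gives
the families 8 to~11.

Let $d=6$, so $\alpha$ is even. Admissibility means that neither monomial is a
square and that not both are cubes. So at most one is even, and it then contains
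both $x_i$ with odd exponents. Its $y$-exponents are $6$, with partner $51$, $33$,
$411$ or $321$, or they are $42$, with partner $51$ or $33$. This gives the
families 12 to~17. Otherwise both monomials have $y$-exponents $51$ or $33$, and
distributing the $x_i$ gives the families 18 to~24.

In each family, the listed $s$ is the general solution of the linear
equations~\eqref{eq:e}, and the listed orderings remove the symmetries of $g$.
\end{proof}

\begin{proposition}\label{prop:rest}
The specifying data of types {\rm II} and {\rm III} are those of
List~\ref{list:rest}.
\end{proposition}

\begin{proof}
In type II the $x_i$ do not occur in $g$, and $\kappa=(m,\iota-\sum c_i)$ with
$\iota=n-\delta d$. So these data arise from those of type~I with $s=0$ by
choosing $c_i$ with $0<\sum c_i<\iota$. We have found six data with $s=0$ and
$\iota\ge2$, all with $m=2$. The quadric has $\iota=3$ and the others have
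$\iota=2$. This gives seven cases.

In type III we have $m+n=5-p$ and $\mu=(a-bq,ac+b)$. Some monomial involves only
the $x_i$ and $y_j$, so $\alpha\ge0$. The condition on $\kappa=(\kappa_1,\kappa_2)$
is $\kappa_1>0$ and $\kappa_2>c\kappa_1$. Using \eqref{eq:kappa} and
$\delta(1+cq)=1+cq-p$, it becomes
\[
q+\delta\alpha\le m,\qquad (c+1)m+(1+cq-p)(b-1)\le4 .
\]
Thus $m\le2$. If $m=1$, then $q=1$, $\alpha=0$ and $a=b$. For $p=0$ the second
inequality reads $b(c+1)\le4$. For $p=1$ it reads $bc\le3$, and $b$ is coprime to
$l=c+1$. If $m=2$, then $b=c=1$ and $a=q+\alpha$. For $p=0$ there are only three
$y_j$, which excludes $\alpha=0$, so $q=\alpha=1$. For $p=1$ the pair $(q,\alpha)$
is $(1,0)$, $(2,0)$ or $(1,2)$. The list shows the admissible trinomials for
these values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:cox}, \ref{prop:dict}, \ref{prop:free}
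and~\ref{prop:forms}, the varieties in question are exactly the $X(Q,g)$ of types
I, II and~III. Propositions~\ref{prop:two} to~\ref{prop:rest} list them.

By Proposition~\ref{prop:iso}, a repetition would mean that the same data have
two normal forms. The type is determined: type~III is the one with a bad pair,
and type~I is the one with a constant side whose ray does not contain $\mu$. In
type~II the $y_j$ lie on the constant side. In type~III, the variable $u$ is the
only one of the bad pair which is adjacent to $\kappa$ within $W$. For reduced
data of type~I, the $x_i$ are determined unless $m=n=3$ and $s=(d,d,d)$, and for
each such $s$ only one trinomial is listed. So the roles of the variables are
fixed, and the lists are taken up to renumbering within these roles. Finally,
Lists~\ref{list:two} to~\ref{list:rest} have $184+142+28=354$ members.
\end{proof}

\section{Classification lists}\label{sec:lists}

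For type I, the variables are $x_1,\dots,x_m$, one $y_j$ for each entry of $s$,
and the pure variables. The grading is
\[
\deg x_i=(1,0),\qquad \deg y_j=\bigl((s_1-s_j)/d,\,1\bigr),\qquad \mu=(s_1,d).
\]
In all types a pure variable with exponent $l$ has degree $\mu/l$.

A line stands for all admissible trinomials obtained by filling its brackets with
pairwise coprime monomials in the $x_i$, up to renumbering variables of equal
degree. Braces enclose alternatives, and an unspecified $e$ is given
by~\eqref{eq:e}. The column $N$ gives the number of trinomials for each of the
values in the line. For example, for $s=(0,12)$ in List~\ref{list:two} one counts
the partitions of $12-2j$ into at most three parts such that the parts, $j$ and
$6$ have no common factor. For $j=0,\dots,6$ this gives $10+14+6+5+2+2+0=39$. The
column ID gives the corresponding numbers in~\cite{BM}; it plays no role in the
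proof.

\begin{classlist}\label{list:two}
The $184$ sporadic cases of type I with $p=2$. Here $d=6$ and $g=z_1^2+z_2^3+M$.
We have $0\le i\le j\le6$, and $j\ge1$ whenever $s_1<0$.
{\footnotesize
\begin{longtable}{cP{4.1cm}P{3.7cm}P{2.9cm}P{2.6cm}}
\toprule
$m$ & $s$ & $M$ & $N$ & ID\\ \midrule
3 & $(0,0)$ & $y_1^5y_2$ & 1 & 18\\
3 & $(6,6)$ & $[6]y_1^jy_2^{6-j}$ & 19 & 53--71\\
3 & $(6-6b,6)$, $1\le b\le6$ & $[6-jb]y_1^jy_2^{6-j}$
  & 14, 5, 3, 2, 1, 1 & 167--180, 271--282\\
3 & $(12-6b,12)$, $2\le b\le12$ & $[12-jb]y_1^jy_2^{6-j}$
  & 39, 18, 12, 9, 7, 5, 4, 3, 2, 1, 1 & 181--219, 283--344\\
2 & $(0,0,0)$ & $\{y_1^5y_2,\ y_1^4y_2y_3,\ y_1^3y_2^2y_3\}$ & 3 & 11--13\\
2 & $(-6,0,0)$ & $y_2^5y_3$ & 1 & 241\\
2 & $(6-6b,6-6b,6)$, $1\le b\le6$ & $[6-jb]y_1^{j-i}y_2^iy_3^{6-j}$
  & 19, 7, 3, 2, 1, 1 & 130--148, 354--367\\
\bottomrule
\end{longtable}}
\end{classlist}

\begin{classlist}\label{list:one}
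The $142$ sporadic cases of type I with $p\le1$, in blocks of $34$, $28$, $54$
and $26$. Where $l$ is not specified, it is $2,3,2$ for $d=2,3,4$.
{\footnotesize\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.3}
\begin{longtable}{ccP{3.9cm}P{5.3cm}P{1.7cm}P{2.1cm}}
\toprule
$m$ & $d$ & $s$ & $g$ & $N$ & ID\\ \midrule \endhead
4 & 1 & $(1,1,1)$, $(1,1,2)$, $(1,1,3)$, $(1,2,2)$, $(2,2,2)$, $(2,2,3)$, $(3,3,3)$
  & $[s_1]y_1+[s_2]y_2+[s_3]y_3$ & 1, 2, 2, 2, 2, 3, 2
  & 1--5, 19, 20, 23--27, 31, 32\\
4 & 2 & $(1,1,1)$, $(1,1,3)$, $(1,1,5)$, $(1,3,3)$, $(3,3,3)$
  & $[s_1]y_1^2+[s_2]y_2^2+[s_3]y_3^2$ & 1, 2, 3, 2, 2
  & 6--8, 21, 22, 28--30, 33, 34\\
4 & 2 & $(2,2)$, $(4,4)$, $(6,6)$ & $z^2+[s_1]y_1^2+[s_2]y_2^2$ & 1, 1, 3 & 72--76\\
4 & 2 & $(2,4)$, $(2,6)$, $(4,6)$ & $z^2+[s_1]y_1^2+[s_2]y_2^2$ & 1, 2, 2 & new\\
\midrule
3 & 1, 2, 3 & $(1,1,1,d+1)$
  & $[1]y_1^d+[1]y_2^d+[j+1]y_3^{d-j}y_4^j$ for $0\le j\le d$; if $d\ge2$, also
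    $[1]y_1^d+[1]y_2^{d-1}y_3+[d+1]y_4^d$ & 2, 4, 5 & 35--45\\
3 & 2, 3 & $(0,0,d,d)$ & $y_1^{d-1}y_2+[d]y_3^d+[d]y_4^d$ & 1, 1 & 47, 50\\
3 & 2 & $(-1,1,1,1)$ & $\{[1]y_2^2,\ y_1y_2\}+[1]y_3^2+[1]y_4^2$ & 2 & 227, 228\\
3 & 3 & $(-2,1,1,1)$, $(-4,2,2,2)$, $(-2,1,1,4)$
  & $y_1y_2^2+[s_3]y_3^3+[s_4]y_4^3$ & 1, 2, 3 & 229, 233, 234, 266, 268, 269\\
3 & 3 & $(-1,2,2,2)$ & $\{[1]y_1y_2^2,\ y_1^2y_2\}+[2]y_3^3+[2]y_4^3$ & 3 & 230--232\\
3 & 3 & $(-2,1,1,4)$ & $\{[2]y_1y_4^2,\ y_1^2y_4\}+[1]y_2^3+[1]y_3^3$ & 2 & 265, 270\\
3 & 3 & $(-5,1,1,4)$, $(-8,1,1,4)$ & $[e]y_1y_4^2+[1]y_2^3+[1]y_3^3$ & 1, 1 & new\\
\midrule
3 & 2 & $(2,0,0)$, $(4,0,0)$, $(2,2,0)$, $(2,2,2)$, $(2,4,2)$, $(4,2,2)$, $(4,4,4)$
  & $z^2+[s_1]y_1^2+[e]y_2y_3$ & 1, 2, 1, 1, 1, 1, 1
  & 46, 77, 79, 149, 152, 153, 246, 247\\
3 & 3 & $(3,3,3-3b)$, $0\le b\le3$
  & $z^3+[3]y_1^3+[e]y_2^2y_3$ & 1, 1, 1, 2 & 49, 78, 349--351\\
3 & 3 & $(3,0,3)$, $(3,0,0)$, $(6,0,0)$
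  & $z^3+[s_1]y_1^3+[e]y_2^2y_3$ & 1, 2, 5 & 48, 150, 151, 154--158\\
3 & 4 & $(2,6,2-4b)$, $0\le b\le5$
  & $z^2+[2]y_1^4+[e]y_2^3y_3$ & 1 each & 250, 415, 419, 423--425\\
3 & 4 & $(2,2,6)$, $(2,-2,6)$ & $z^2+[2]y_1^4+[e]y_2^3y_3$ & 1, 1 & 249, 416\\
3 & 4 & $(2,2,-2)$, $(2,2,-6)$ & $z^2+[2]y_1^4+[e]y_2^3y_3$ & 1, 1 & new\\
3 & 4 & $(4,4,4-4b)$, $0\le b\le4$
  & $z^2+[4]y_1^4+[e]y_2^3y_3$ & 1, 1, 1, 1, 2 & 52, 80, 345--348\\
3 & 4 & $(4,0,4)$, $(4,0,0)$, $(8,0,0)$
  & $z^2+[s_1]y_1^4+[e]y_2^3y_3$ & 1, 2, 6 & 51, 159--166\\
3 & 4 & $(6,2,2)$, $(6,2,-2)$, $(6,2,-6)$
  & $z^2+[6]y_1^4+[e]y_2^3y_3$ & 2, 2, 4
  & 248, 251, 417, 418, 420--422, one new\\
\midrule
2 & 2, 3, 4 & $(0,0,0,0)$ & $z^l+y_1^{d-1}y_2+y_3^{d-1}y_4$ & 1, 1, 1 & 14--16\\
2 & 2, 3, 4 & $(0,0,0,d)$
  & $z^l+y_1^{d-1}y_2+[j]y_3^{d-j}y_4^j$ for $1\le j\le d$; if $d\ge3$, also
    $z^l+y_1^{d-2}y_2y_3+[d]y_4^d$ & 2, 5, 6
  & 81, 83, 85, 87, 88, 90, 91, 102--107\\
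2 & 2, 3 & $(0,0,0,0,d)$ & $y_1^{d-1}y_2+y_3^{d-1}y_4+[d]y_5^d$ & 2, 2
  & 82, 84, 86, 89\\
2 & 3 & $(-2,-2,1,1,1)$ & $y_1y_3^2+\{y_2y_4^2,\ [1]y_4^3\}+[1]y_5^3$ & 2 & 235, 236\\
2 & 4 & $(-2,-2,2,2)$, $(-6,-6,2,2)$ & $z^2+[e]y_1y_3^3+[e]y_2y_4^3$ & 1, 1 & 369, 370\\
2 & 4 & $(-2,-2,2,2)$ & $z^2+y_1y_2y_3^2+[2]y_4^4$ & 1 & new\\
2 & 4 & $(-6,-6,2,2)$ & $z^2+y_1y_3^3+[2]y_4^4$ & 1 & new\\
\bottomrule
\end{longtable}}
\end{classlist}

\begin{classlist}\label{list:rest}
The $7$ cases of type II and the $21$ cases of type III. The gradings are those
of Proposition~\ref{prop:forms}, and $n$ is such that there are seven variables.
{\footnotesize\renewcommand{\arraystretch}{1.2}
\begin{longtable}{ccllcl}
\toprule
Type & $m$ & $c_2$, or $(c,q)$ & $g$ & $N$ & ID\\ \midrule \endhead
II & 2 & 1, 2 & $z^2+y_1y_2+y_3y_4$ & 1, 1 & 225, 226\\
II & 2 & 1 & $z^3+y_1^2y_2+y_3^2y_4$ & 1 & 224\\
II & 2 & 1 & $z^2+y_1^3y_2+y_3^3y_4$ & 1 & 223\\
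II & 2 & 1 & $z_1^2+z_2^3+\{y_1^5y_2,\ y_1^4y_2y_3,\ y_1^3y_2^2y_3\}$ & 3 & 220--222\\
\midrule
III & 1 & $(1,1)$ & $uv+\{z^2,\ y_3y_4\}+y_1y_2$ & 2 & 252, 253\\
III & 1 & $(1,1)$ & $u^2v^2+y_1^3y_2+y_3^3y_4$ & 1 & 254\\
III & 1 & $(1,1)$ & $u^3v^3+z^2+\{y_1^5y_2,\ y_1^4y_2y_3,\ y_1^3y_2^2y_3\}$ & 3 & 262--264\\
III & 1 & $(2,1)$ & $uv+y_1^2y_2+y_3^2y_4$ & 1 & 256\\
III & 1 & $(2,1)$ & $uv+z^3+\{y_1^2y_2,\ y_1y_2y_3\}$ & 2 & 255, 257\\
III & 1 & $(3,1)$ & $uv+y_1^3y_2+\{y_3^3y_4,\ y_3^2y_4^2\}$ & 2 & 258, 259\\
III & 1 & $(3,1)$ & $uv+z^4+\{y_1^3y_2,\ y_1^2y_2y_3\}$ & 2 & 260, 261\\
III & 2 & $(1,1)$ & $uv+z^2+y_1y_2$ & 1 & 244\\
III & 2 & $(1,1)$ & $u^2v+x_1y_1^3+\{x_2y_2^3,\ x_2y_2^2y_3\}$ & 2 & 242, 243\\
III & 2 & $(1,1)$ & $u^3v+z^2+\{[2]y_1^4,\ [2]y_1^3y_2,\ [2]y_1^2y_2^2\}$ & 4 & 411--414\\
III & 2 & $(1,2)$ & $u^2v+z^3+y_1^2y_2$ & 1 & 245\\
\bottomrule
\end{longtable}}
\end{classlist}

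\begin{classlist}\label{list:series}
The $17$ one-parameter series. They are of type I, and $a\ge1$.
{\footnotesize\renewcommand{\arraystretch}{1.2}
\begin{longtable}{ccllcl}
\toprule
$m$ & $d$ & $s$ & $g$ & $N$ & ID\\ \midrule
3 & 3 & $(1-3a,1,1,1)$ & $x_1y_2^3+x_2y_3^3+x_3y_4^3$ & 1 & S1\\
3 & 3 & $(2-3a,2,2,2)$ & $x_1^2y_2^3+x_2^2y_3^3+x_3^2y_4^3$ & 1 & S2\\
3 & 3 & $(1-3a,1,1,4)$ & $x_1y_2^3+x_2y_3^3+x_3^4y_4^3$ & 1
  & 267 for $a=1$, otherwise new\\
3 & 6 & $(-6a,6)$ & $z_1^2+z_2^3+[6]y_2^6$ & 3 & S5--S7\\
3 & 6 & $(-6a,12)$ & $z_1^2+z_2^3+[12]y_2^6$ & 10 & S8--S17\\
2 & 6 & $(-6a,-6a,6)$ & $z_1^2+z_2^3+x_1^5x_2y_3^6$ & 1 & S22\\
\bottomrule
\end{longtable}}
\end{classlist}

\begin{classlist}\label{list:fam}
The $24$ four-parameter families. They are of type I with $m=2$. We have $d=4$ in
the families 1 to~11 and $d=6$ in the families 12 to~24. The parameters are
integers $a,b\ge0$ and $c,t$. They are subject to the last column, where pairs
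are ordered lexicographically, and to the following conditions.
\begin{itemize}
\item For $d=4$: the $s_j$ are congruent modulo $4$, and any four have sum at
most $4$.
\item For $d=6$: the $s_j$ are even and congruent modulo $6$, any three have sum
at most $6$, and $s\ne(2,2,2,2)$.
\end{itemize}
Each such choice gives exactly one variety. Some of the families are finite.
{\footnotesize\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.2}
\begin{longtable}{rlll}
\toprule
No. & $g$ & $s$ & Conditions\\ \midrule \endhead
1 & $y_1^3y_2+x_1^ay_3^4+x_2^by_4^4$ & $(c,-3c,a,b,t)$ & $ab$ odd, $a\ge b$\\
2 & $y_1^3y_2+y_3^4+x_1^ax_2^by_4^4$ & $(c,-3c,0,a+b,t)$ & $ab$ odd, $a\ge b$\\
3 & $y_1^2y_2y_3+x_1^ay_4^4+x_2^by_5^4$ & $(c,t-c,-t-c,a,b)$
  & $ab$ odd, $a\ge b$, $t\ge0$\\
4 & $y_1^2y_2y_3+y_4^4+x_1^ax_2^by_5^4$ & $(c,t-c,-t-c,0,a+b)$
  & $ab$ odd, $a\ge b$, $t\ge0$\\
5 & $y_1^3y_2+x_1^ay_3^2y_4^2+x_2^by_5^4$ & $(c,-3c,a+t,a-t,b)$ & $ab$ odd, $t\ge0$\\
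6 & $y_1^3y_2+y_3^2y_4^2+x_1^ax_2^by_5^4$ & $(c,-3c,t,-t,a+b)$
  & $ab$ odd, $a\ge b$, $t\ge0$\\
7 & $y_1^3y_2+x_1^ax_2^by_3^2y_4^2+y_5^4$ & $(c,-3c,a+b+t,a+b-t,0)$
  & $ab$ odd, $a\ge b$, $t\ge0$\\
8 & $x_1^ay_1^3y_2+x_2^by_3^3y_4+y_5^4$ & $(c,4a-3c,t,4b-3t,0)$
  & $b\ge1$, $(a,c)\ge(b,t)$\\
9 & $y_1^3y_2+x_1^ay_3^3y_4+x_2^by_5^4$ & $(c,-3c,t,4a-3t,b)$ & $a,b\ge1$\\
10 & $y_1^3y_2+x_1^ax_2^by_3^3y_4+y_5^4$ & $(c,-3c,t,4a+4b-3t,0)$ & $a\ge b$, $a\ge1$\\
11 & $y_1^3y_2+y_3^3y_4+x_1^ax_2^by_5^4$ & $(c,-3c,t,-3t,a+b)$ & $a\ge b$, $c\ge t$\\
\midrule
12 & $z^2+y_1^5y_2+x_1^ax_2^by_3^6$ & $(c,-5c,a+b,t)$ & $ab$ odd, $a\ge b$\\
13 & $z^2+y_1^3y_2^3+x_1^ax_2^by_3^6$ & $(c,-c,a+b,t)$
  & $ab$ odd, $a\ge b$, $c\ge0$, $3\nmid\gcd(a,b)$\\
14 & $z^2+y_1^4y_2y_3+x_1^ax_2^by_4^6$ & $(c,t-2c,-t-2c,a+b)$
  & $ab$ odd, $a\ge b$, $t\ge0$\\
15 & $z^2+y_1^3y_2^2y_3+x_1^ax_2^by_4^6$ & $(c,t,-3c-2t,a+b)$ & $ab$ odd, $a\ge b$\\
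16 & $z^2+y_1^5y_2+x_1^ax_2^by_3^4y_4^2$ & $(c,-5c,t,3a+3b-2t)$ & $ab$ odd, $a\ge b$\\
17 & $z^2+y_1^3y_2^3+x_1^ax_2^by_3^4y_4^2$ & $(c,-c,t,3a+3b-2t)$
  & $ab$ odd, $a\ge b$, $c\ge0$\\
18 & $z^2+x_1^ay_1^5y_2+x_2^by_3^5y_4$ & $(c,6a-5c,t,6b-5t)$
  & $b\ge1$, $(a,c)\ge(b,t)$\\
19 & $z^2+y_1^5y_2+x_1^ax_2^by_3^5y_4$ & $(c,-5c,t,6a+6b-5t)$
  & $a\ge b$, and $c\ge t$ if $a=0$\\
20 & $z^2+x_1^ay_1^5y_2+x_2^by_3^3y_4^3$ & $(c,6a-5c,b+t,b-t)$ & $a,b\ge1$, $t\ge0$\\
21 & $z^2+y_1^5y_2+x_1^ax_2^by_3^3y_4^3$ & $(c,-5c,a+b+t,a+b-t)$ & $a\ge b$, $t\ge0$\\
22 & $z^2+x_1^ax_2^by_1^5y_2+y_3^3y_4^3$ & $(c,6a+6b-5c,t,-t)$
  & $a\ge b$, $a\ge1$, $t\ge0$\\
23 & $z^2+x_1^ay_1^3y_2^3+x_2^by_3^3y_4^3$ & $(a+c,a-c,b+t,b-t)$
  & $b\ge1$, $(a,c)\ge(b,t)$, $c,t\ge0$, $3\nmid\gcd(a,b)$\\
24 & $z^2+y_1^3y_2^3+x_1^ax_2^by_3^3y_4^3$ & $(c,-c,a+b+t,a+b-t)$
  & $a\ge b$, $c,t\ge0$, $3\nmid\gcd(a,b)$\\
\bottomrule
\end{longtable}}
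\end{classlist}

We close with a comparison to the lists of B\"auerle and Mauz.

\begin{remark}\label{rem:missing}
The following examples show, independently of Section~\ref{sec:proof}, that the
lists of~\cite{BM} are incomplete:
\begin{align*}
Q&=\begin{bmatrix}1&1&1&1&1&0&-1\\0&0&0&0&1&1&1\end{bmatrix},
& g&=T_5^2+T_1T_2T_6^2+T_3^3T_4T_7^2, & \kappa&=(2,1),\\
Q&=\begin{bmatrix}1&1&1&a&0&0&-1\\0&0&0&1&1&1&1\end{bmatrix},
& g&=T_1T_5^3+T_2T_6^3+T_3^4T_7^3, & \kappa&=(a+1,1),\quad a\ge2 .
\end{align*}
Both trinomials are admissible. In both cases $\kappa$ separates the degrees
$(1,0)$ from the degrees with second coordinate one, so (C1) and (C2) hold.

In the first example the rays carry $4,1,1,1$ generator degrees. No entry
of~\cite{BM} has this pattern or its reverse. In the second example the pattern
is $3,1,2,1$. The only entries of~\cite{BM} with this pattern or its reverse and
without a pure variable are the numbers 265 to~270, and they have the grading
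with $a=1$. By Proposition~\ref{prop:iso}, we obtain infinitely many pairwise
non-isomorphic varieties that are not listed there.
\end{remark}

\begin{remark}
Of our $354$ sporadic cases, $342$ appear in~\cite{BM} and $12$ are new. Here we
read the monomial $T_4^2T_7^2$ in number 232, which has the wrong degree, as
$T_4^2T_7$. Number 267 belongs to List~\ref{list:series}. The other $104$ sporadic
entries of~\cite{BM} are the numbers 9, 10, 17, 92--101, 108--129, 237--240, 352,
353, 368, 371--410 and 426--447. They have $m=2$ and $\iota=1$, which is the case
covered by List~\ref{list:fam}. This accounts for $342+1+104=447$ entries. Of the
$106$ series of~\cite{BM}, $16$ appear in List~\ref{list:series}, and the other
$90$ again concern the case $m=2$, $\iota=1$. We have not checked the parameter
ranges printed for these $90$ series; the proof of Theorem~\ref{thm:main} does
not use them.
\end{remark}

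\end{document}
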